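# A short proof of the hypercube theorem for cache-aided interference networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Woolsey and Ji proved that hypercube cache placement achieves one-shot linear sum-DoF $t_T+t_R$ with an explicit number of packets per file. We give a short, self-contained proof. The hypercube is a disjoint union of diagonals, and the points of each diagonal partition the receivers. Scheduling one diagonal at a time reduces the theorem to counting the subsets of a given size that contain two given elements. The proof also removes all dependence on the dimension from the number of packets per subfile. A separate supplement treats non-integral $t_T/t_R$.

## 1. The theorem

### Network

We use the model of [1, 2]. There are $K_T$ transmitters, $K_R$ receivers and $N$ files of $F$ packets each. Before the requests are known, each transmitter caches $M_TF$ packets and each receiver caches $M_RF$ packets. Each receiver then requests an arbitrary file.

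Delivery takes place in blocks. A packet $w$ is represented by a Gaussian codeword $\hat w$ of rate $\log P+o(\log P)$, where $P$ is the power constraint. In a block, each transmitter sends a linear combination of codewords of packets it caches. If $X$ is the vector of transmitted signals, receiver $j$ observes $(HX)_j$ plus noise. The channel matrix $H\in\mathbb C^{K_R\times K_T}$ is fixed and known to all nodes.

A block *delivers* $w$ to $j$ if a linear combination of $j$'s observation and its cached codewords equals $\hat w$ plus noise. Every receiver must obtain all missing packets of its requested file. The *one-shot linear sum-DoF* is the number of these deliveries divided by the number of blocks, for the worst-case requests. As in [1, Appendix B], deliveries are counted separately for each receiver.

As usual, the channel is generic:

> **(G)** Every $t_T\times t_T$ submatrix of $H$ is invertible, where $t_T=K_TM_T/N$.

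This holds almost surely for independent, continuously distributed gains. Genericity is implicit in [1], and Section 4 shows that our proof needs no more of it than the original.

### Hypercube placement

Assume that
$$
D_T=\frac N{M_T},\qquad D=\frac N{M_R},\qquad t_T=\frac{K_T}{D_T},\qquad t_R=\frac{K_R}{D}
$$
are positive integers. Divide the transmitters into $t_T$ classes of size $D_T$, and the receivers into $t_R$ classes of size $D$. On either side, a *transversal* is a set containing exactly one node from each class.

Split each file into equal subfiles labelled $(T,R)$, where $T$ is a transversal of transmitters and $R$ is a transversal of receivers. Subfile $(T,R)$ is cached by exactly the nodes in $T$ and $R$. A transmitter then holds a fraction $1/D_T$ of the library and a receiver holds a fraction $1/D$, as required.

If each subfile consists of $\Delta$ packets, then
$$
F=D_T^{t_T}D^{t_R}\Delta .
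$$

**Theorem 1** (Zhang, Woolsey and Ji [1, Theorem 1]). *Suppose that $\delta=t_T/t_R$ is a positive integer and $D\ge\delta+1$. Then hypercube placement achieves one-shot linear sum-DoF*
$$
t_T+t_R=\frac{K_TM_T+K_RM_R}{N}
$$
*with*
$$
\Delta=\binom{D-2}{\delta-1}\binom{D-1}{\delta}^{t_R-1}\frac{(\delta!)^{t_R}}{\delta}\,(t_R-1)!. \tag{1}
$$

The further hypothesis $K_R\ge t_T+t_R$ listed in [1] is equivalent to $D\ge\delta+1$.

## 2. Previous work and what is new

Naderializadeh, Maddah-Ali and Avestimehr [2] achieved sum-DoF $t_T+t_R$ by using all subsets of sizes $t_T$ and $t_R$ as labels. Their scheme has
$$
F=\binom{K_T}{t_T}\binom{K_R}{t_R}\binom{K_R-t_R-1}{t_T-1}(t_T-1)!\,t_R!.
$$
Chittoor, Sushena Sree and Krishnan [3] removed the two factorials for that placement, using unordered receiver sets and cyclic shifts.

Woolsey, Chen and Ji [4] introduced hypercube placement for device-to-device networks. Theorem 1 was announced in [5] and proved in [1], by adapting the circular-permutation schedule of [2]. That is the only previous proof I know.

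Other placements allow much smaller $F$. Lampiris and Elia [6] give identical caches to groups of receivers. For a transmitter with $L$ antennas, $K$ receivers and caching gain $t\le L$, the cyclic placement of Salehi et al. [7] has $F=K(t+L)/\gcd(K,t,L)^2$. General array constructions appear in [8, 9]. These schemes choose their own placements, whereas Theorem 1 prescribes the hypercube. I claim no improvement over their packet counts.

We prove the following stronger form of Theorem 1.

**Theorem 2.** *Under the hypotheses of Theorem 1, hypercube placement achieves one-shot linear sum-DoF $t_T+t_R$ with*
$$
\Delta=m\binom{D-2}{\delta-1}
$$
*for every positive integer $m$.*

Theorem 1, with exactly its stated $F$, is the case
$$
m=\binom{D-1}{\delta}^{t_R-1}(\delta!)^{t_R-1}(\delta-1)!\,(t_R-1)!.
$$

The new step is to schedule along diagonals. On a single diagonal, the receivers behave like groups with identical caches, as in [6], although their full caches are all different. The other two ingredients are known: zero-forcing ([2], [3, Lemma 1]) and cyclic shifts within a set (as in [3]). The proof below uses no result from these papers.

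## 3. Proof of Theorem 2

**Lemma** (zero-forcing). *Let $S$ be a set of $t_T+t_R$ receivers. For each $j\in S$, let $w_j$ be a packet whose label $(T_j,Q_j)$ satisfies $Q_j\subseteq S\setminus\{j\}$. Then one block delivers $w_j$ to $j$ for all $j\in S$.*

*Proof.* The set $S\setminus Q_j$ has $t_T$ elements and contains $j$. By (G), there is a vector $v_j\in\mathbb C^{K_T}$, supported on $T_j$, such that $Hv_j$ equals $1$ at $j$ and $0$ on the rest of $S\setminus Q_j$. Send
$$
X=\sum_{j\in S}v_j\hat w_j .
$$
Each transmitter uses only packets that it caches.

At receiver $k\in S$, a term with $j\ne k$ vanishes if $k\notin Q_j$, and can be subtracted using the cache if $k\in Q_j$. What remains is $\hat w_k$ plus noise. This argument is term by term, so the packets need not be distinct.

The vectors $v_j$ do not depend on $P$. Scaling the codebook by a constant therefore meets the power constraint and preserves the rate $\log P+o(\log P)$. ∎

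**Diagonals.** Write the receivers as pairs $(i,a)$, where $i\in\{0,\dots,t_R-1\}$ is the class and $a\in\mathbb Z_D$. For a receiver transversal $R$ and $u\in\mathbb Z_D$, put
$$
R+u=\{(i,a+u):(i,a)\in R\}.
$$
Call $\{R+u:u\in\mathbb Z_D\}$ a *diagonal*. Every transversal lies on exactly one diagonal, and **the $D$ transversals on a diagonal partition the receivers**.

**Schedule.** For every transmitter transversal $T$ and every set of $\delta+1$ transversals on a common diagonal, do the following. Number the chosen transversals $R_0,\dots,R_\delta$ in any one way, with indices modulo $\delta+1$. Use $\delta$ blocks:

> In block $s=1,\dots,\delta$, for each $a$, assign to every receiver in $R_a$ the subfile $(T,R_{a+s})$ of its requested file.

The set $S=R_0\cup\dots\cup R_\delta$ has $(\delta+1)t_R=t_T+t_R$ elements, and $R_{a+s}\subseteq S\setminus R_a$. By the lemma, the block can deliver to every member of $S$ any one packet of its assigned subfile.

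**Count.** Fix a receiver $j$ and a label $(T,R)$ with $j\notin R$. Exactly one transversal $R'$ on the diagonal of $R$ contains $j$, and $R'\ne R$. The schedule assigns $(T,R)$ to $j$ once for each $(\delta+1)$-subset of this diagonal that contains both $R$ and $R'$. There are $\binom{D-2}{\delta-1}$ such subsets.

Run the schedule $m$ times. Each receiver is then assigned each of its missing subfiles exactly $\Delta$ times. On the $n$th occasion, send the $n$th packet of that subfile. Every receiver gets every missing packet exactly once, and every block makes $t_T+t_R$ deliveries. This proves Theorem 2, and hence Theorem 1. ∎

## 4. Comparison with the original proof

**What is removed.** Besides zero-forcing, the proof in [1] has four components:

1. It defines and enumerates hypercube permutations and circular hypercube permutations.
2. It labels packets by pairs of segments of such permutations.
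3. It changes the transmitter set from packet to packet by a two-case rule.
4. It checks the resulting grouping by comparing three factorial counts.

The schedule and count above replace all four. The zero-forcing step, whose details are omitted in [1], is proved in full.

**What is gained.** Taking $m=1$ leaves only the first factor of (1). In particular, when $t_T=t_R$, subfiles need no further splitting. For $t_T=t_R=D=10$, formula (1) gives $\Delta=9^9\cdot9!>10^{14}$, whereas Theorem 2 gives $\Delta=1$.

**No additional channel assumption.** We invert only submatrices $H[U,T]$ in which $T$ is a transversal and $U$ has $\delta$ receivers in each class. For every such pair and every $j\in U$, the scheme of [1] sends a packet from $T$ to $j$ while zero-forcing it on $U\setminus\{j\}$. That scheme therefore also needs all these submatrices to be invertible.

**Example.** In [1, Example 3], the receiver classes are $\{0,1\}$ and $\{2,3\}$, and $\delta=1$. Write $02$ for $\{0,2\}$, and so on. The diagonals are $\{02,13\}$ and $\{03,12\}$. For each $T$, our schedule has two blocks:

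| Diagonal | Receiver 0 | Receiver 1 | Receiver 2 | Receiver 3 |
|---|---|---|---|---|
| $\{02,13\}$ | $(T,13)$ | $(T,02)$ | $(T,13)$ | $(T,02)$ |
| $\{03,12\}$ | $(T,12)$ | $(T,03)$ | $(T,03)$ | $(T,12)$ |

## 5. Supplement: arbitrary ratios

This section is not needed for Theorems 1 and 2. In [1], non-integral $t_T/t_R$ is discussed through memory sharing, which changes the placement. Diagonal shifts handle it with the placement unchanged. The schedule borrows from cyclic caching [7] the idea of serving the holders of a subfile together with a sliding window of other receivers.

**Theorem 3.** *Consider hypercube placement with $t_T+t_R\le K_R$, assume (G), and put*
$$
q=\frac{t_T+t_R}{\gcd(t_T,t_R)}.
$$

*(a) If $t_T\ge t_R$, then one-shot linear sum-DoF $t_T+t_R$ is achievable with $\Delta=q$.*

*(b) If $N\ge K_R$ and this sum-DoF is achieved with $F$ packets per file, then $t_T\ge t_R$ and $q$ divides $F(D-1)$.*

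For integral $\delta$, part (a) gives $\Delta=\delta+1$. By part (b), the value $\Delta=q$ is the smallest possible whenever $N\ge K_R$ and $q$ is coprime to $D_TD(D-1)$.

*Proof.* Put $g=\gcd(t_T,t_R)$ and $p=t_R/g$.

**(a)** The hypotheses give $p\le t_T/g\le p(D-1)$. We can therefore choose integers $c_0,\dots,c_{p-1}$ with
$$
c_0+\dots+c_{p-1}=t_T/g,\qquad 1\le c_i\le D-1.
$$
Read their subscripts modulo $p$. Arrange the nonzero elements of $\mathbb Z_D$ in a circle, and let $I(u,c)$ consist of the $c$ consecutive elements starting at $u$.

Use one block for each label $(T,R)$, each nonzero $u\in\mathbb Z_D$ and each $r\in\mathbb Z_p$. In this block, for every $(i,a)\in R$:

1. Assign $(T,R+u)$ to receiver $(i,a)$.
2. Assign $(T,R)$ to each receiver $(i,a+v)$ with $v\in I(u,c_{i+r})$.

The block serves $t_R+\sum_{i=0}^{t_R-1}c_{i+r}=t_R+t_T$ receivers. These include all of $R$ and, since $u\in I(u,c_{i+r})$, all of $R+u$. No receiver is assigned a subfile that it caches. So the lemma applies.

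Now fix $r$, a label $(T,Q)$ and a receiver $j\notin Q$ in class $i$. There is a unique $v\ne0$ with $j\in Q+v$.

- Rule 1 assigns $(T,Q)$ to $j$ exactly once, when $R=Q+v$ and $u=-v$.
- Rule 2 does so when $R=Q$ and $v\in I(u,c_{i+r})$. This holds for exactly $c_{i+r}$ values of $u$.

Summing over $r$ gives $p+t_T/g=q$ assignments. Send a different packet of the subfile at each one.

**(b)** Let the receivers request distinct files. Consider a block that delivers missing packets to a set $S$ of receivers. Suppose that $j\in S$ receives a packet with label $(T_j,Q_j)$, so that $j\notin Q_j$.

The coefficient vector $v_j$ of this packet is nonzero and supported on $T_j$. A receiver in $S\setminus(Q_j\cup\{j\})$ neither wants nor caches the packet, so $Hv_j$ must vanish there. By (G), $Hv_j$ has at most $t_T-1$ zero entries. Hence
$$
|S|\le t_T+|S\cap Q_j|\le t_T+t_R .
$$
Sum-DoF $t_T+t_R$ thus forces equality in every block, and so $Q_j\subseteq S$ for all $j\in S$.

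It follows that $S$ meets every class. Moreover, for each $j\in S$, the transversal $Q_j$ supplies a second member of $S$ in the class of $j$. Therefore $t_T+t_R=|S|\ge2t_R$.

Finally, the total number of deliveries is $K_RF(1-1/D)=t_RF(D-1)$, and it must be divisible by $t_T+t_R$. Thus $q$ divides $pF(D-1)$. Since $\gcd(p,q)=1$, it divides $F(D-1)$. ∎
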